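# On the meromorphic extension of CR meromorphic mappings into Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M\subset\mathbb C^{m+n}$ be a globally minimal generic submanifold of class $\mathcal C^{2,\alpha}$, of CR dimension $m\ge1$, codimension $n\ge1$ and dimension $d=2m+n$. We prove that a CR meromorphic mapping from $M$ into an arbitrary compact Kähler manifold extends meromorphically to a wedgelike domain if $M$ is everywhere minimal or is a hypersurface. For the other globally minimal manifolds, the same holds if the singular set of the mapping is countably $(d-3)$-rectifiable along the locus where $M$ contains submanifolds of CR dimension $m$ and of codimension at least two. The complement of the singular set need not be globally minimal.

&nbsp;

By theorems of Trépreau, Tumanov, Jöricke and Merker, CR functions on a generic submanifold $M$ extend holomorphically to wedges as soon as $M$ is *globally minimal*, that is, consists of one CR orbit. We study the same question for the CR meromorphic mappings of Harvey and Lawson [HL], which may have indeterminacy points.

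For projective targets, Sarkis [Sa1] reduced the question to the removal of the indeterminacy set. Dinh and Sarkis [DS] solved it under a condition on the Levi form. Merker and Porten [MP2] treated globally minimal hypersurfaces, as well as everywhere minimal manifolds that are real analytic or satisfy a metric condition on the indeterminacy set. The strongest result known to us in arbitrary codimension is their later theorem [MP3], which covers all everywhere minimal $\mathcal C^{2,\alpha}$ manifolds.

Two restrictions remain in these works. First, the target is projective, so that everything reduces to $\mathbb P^1$. A compact Kähler manifold may have no nonconstant meromorphic function, and no such reduction is possible. Second, in codimension at least two, $M$ must be minimal at every point. As noted in [MP3], deleting a small set can break a CR orbit into pieces.

We remove the first restriction completely and the second in part. There are two new ingredients. Thin compact sets in an arbitrary complex manifold have Stein neighborhoods, and these replace the affine charts of $\mathbb P^1$. We also prove a removability theorem which does not require the complement of the singularity to be globally minimal. We do not settle the case of an arbitrary mapping on an arbitrary globally minimal manifold.

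The precise statement is Theorem 4.1. Throughout, $N=m+n$, $0<\alpha<1$, and $M$ is connected.

## 1. Thin sets

We write $\mathcal H^k$ for the Hausdorff measure associated with any Riemannian metric.

**1.1. Definition.** A subset of a manifold is *$k$-rectifiable* if it is covered by countably many compact sets, each of which is $\mathcal H^k$-null or lies in a $k$-dimensional $\mathcal C^1$ submanifold. It is *$k$-thin* if the compact sets of the second kind can be taken nowhere dense in their submanifolds.

Compactness of the null pieces is part of the definition. A $(k-1)$-rectifiable set is $k$-thin.

**1.2. Lemma.** *Let $k,l\ge1$.*

(i) *$\mathcal C^1$ images of $k$-thin sets are $k$-thin, and their preimages under submersions with $l$-dimensional fibers are $(k+l)$-thin. The same holds for rectifiable sets.*

(ii) *A $k$-thin set is meager in a $k$-manifold, and it never contains a $k$-dimensional submanifold. If closed, it does not disconnect a connected $(k+1)$-manifold.*

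(iii) *If $g:X\to X'$ is $\mathcal C^1$ and $A\subset X$ is $(k+l)$-thin, then the set of $x'$ for which $A_{x'}=A\cap g^{-1}(x')$ is not $l$-thin is $k$-thin.*

*Proof.* (i) On a $k$-dimensional submanifold, the points where a map has rank less than $k$ have $\mathcal H^k$-null image, by the area formula. Near the other points the map is an embedding. The remaining assertions are immediate.

(ii) The first claim is clear, and the second follows by retracting locally onto the submanifold. For the third, work in a convex chart. The projection of the set along any direction is meager in $\mathbb R^k$, so two small balls in its complement are joined by a segment avoiding it.

(iii) We may suppose that $A$ is one compact piece. If $\mathcal H^{k+l}(A)=0$, we use Eilenberg's inequality [Fe, 2.10.25],
$$\int^*\mathcal H^l(A_{x'})\,d\mathcal H^k(x')\le \mathrm{const}\cdot\mathcal H^{k+l}(A).$$
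The set where $\mathcal H^l(A_{x'})>0$ is thus null. It is the union of the compact sets where the Hausdorff content of $A_{x'}$ is at least $1/j$, so it is $k$-thin.

Now let $A$ be nowhere dense in $\mathbb R^{k+l}$. Let $A'\subset A$ be the compact set where $g$ has rank less than $k$. The embedding $x\mapsto(g(x),\varepsilon x)$ has Jacobian $O(\varepsilon^{l+1})$ on $A'$, and it multiplies the $\mathcal H^l$ measure of fibers by $\varepsilon^l$. Apply Eilenberg's inequality to the image and let $\varepsilon\to0$. Then $\mathcal H^l(A'_{x'})=0$ for $\mathcal H^k$-almost all $x'$, and we conclude as before.

Near a point of $A\setminus A'$, choose coordinates $(\xi,s)\in\mathbb R^k\times\mathbb R^l$ in which the first $k$ components of $g$ are $\xi$. A compact piece of a fiber is $l$-thin unless it contains $\{\xi\}\times D$ for some closed rational ball $D$, with center $s_D$ say. For each $D$, the set of $\xi$ with $\{\xi\}\times D\subset A$ is compact and nowhere dense. Its image under $\xi\mapsto g(\xi,s_D)$ is $k$-thin by (i). ∎

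## 2. Stein neighborhoods

We use the following solution of the Levi problem.

**Theorem** (Elencwajg [El]). *In a complex manifold carrying a continuous strictly plurisubharmonic function, every relatively compact locally pseudoconvex open set is Stein.*

**2.1. Theorem.** *Every compact $2$-thin subset $K$ of a complex manifold has a basis of Stein neighborhoods.*

In $\mathbb C^k$, compact $\mathcal H^2$-null sets are known to be rationally convex (see [St]). We borrow the choice of hyperplanes from that argument. The point here is to pass from one chart to the next.

*Proof.* Let $K'\subset K$ be compact in a chart with coordinates $z\in\mathbb C^k$, and let $a\in\mathbb C^k$. Consider the manifold of pairs $(z,\ell)$, where $z\ne a$ and $\ell$ is a linear form with $\ell(z-a)=0$. By Lemma 1.2, the pairs with $z\in K'$ form a $2k$-thin set. Its projection to the space of forms is meager. Hence *a generic hyperplane through $a$ misses $K'\setminus\{a\}$.*

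*A strictly plurisubharmonic function.* Center a coordinate ball $B$ at a point of $K$, and choose $\ell$ with no zero on $K\cap bB$. Since $\ell(K\cap\overline B)$ is nowhere dense, there are arbitrarily small $c\in\mathbb C$ outside it. The function
$$u=|z|^2-\log|\ell-c|$$
is strictly plurisubharmonic near $K\cap\overline B$. On $K\cap bB$ it is less than a constant $T$ independent of $c$, while $u(0)>T$ for small $c$. So $\max(u,T)$, extended by $T$, is plurisubharmonic near $K$ and strictly so near the center. A finite sum of such functions is strictly plurisubharmonic near $K$.

*Pseudoconvex neighborhoods.* Cover $K$ by unit coordinate balls $B_1,\dots,B_\mu$ whose charts contain $3\overline B_j$. We prove by induction on $j$ that $K$ has arbitrarily small neighborhoods that are locally pseudoconvex at their boundary points in $B_1\cup\dots\cup B_j$. There is nothing to prove for $j=0$.

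Put $B=B_{j+1}$ and $S=\{2\le|z|\le3\}$. By compactness there is $\delta>0$ such that every point of $\overline B$ lies on a hyperplane at distance more than $\delta$ from $K\cap S$. Take $U$ as in the induction hypothesis, so small that all these hyperplanes miss $\overline U\cap S$.

If $a\in\overline B\setminus U$, we can perturb the hyperplane through $a$ so that it also misses $K\cap3\overline B$. A narrow closed tube $\{|\ell(z-a)|\le\varepsilon\}$ around it then misses both compact sets. Finitely many such tubes cover $\overline B\setminus U$. Let $Z$ be the intersection of their union with $3\overline B$, and put $U'=U\setminus Z$.

The open set $U'$ contains $K$ and coincides with $U$ outside $2B$. Inside $3B$ it is the intersection of $U$ with a pseudoconvex set. So it is locally pseudoconvex wherever $U$ is. Finally, $U'\cap B=B\setminus Z$ is pseudoconvex. This completes the induction, and Elencwajg's theorem concludes the proof. ∎

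## 3. CR meromorphic mappings

Let $Y$ be a compact complex manifold.

**3.1. Definition** ([HL], [Sa1], [MP2]). A *CR meromorphic mapping* $(f,\mathcal D_f,[\Gamma_f])$ is a $\mathcal C^1$ CR mapping $f:\mathcal D_f\to Y$, defined on a dense open subset of $M$, whose graph has a closure $\Gamma_f\subset M\times Y$ with the following properties. Outside a closed $\mathcal H^d$-null *scar set*, $\Gamma_f$ is an oriented $d$-dimensional $\mathcal C^1$ manifold. It has locally finite volume, and $d[\Gamma_f]=0$.

We write $\Gamma=\Gamma_f$, denote by $\pi$ its projection to $M$, and let $\Gamma_p\subset Y$ be the fiber over $p$. The *indeterminacy set* is
$$\Sigma_f=\{p\in M:\ \Gamma_p\text{ has no Stein neighborhood in }Y\}.$$
It is closed and disjoint from $\mathcal D_f$. For $Y=\mathbb P^1$ it is the usual indeterminacy set, and parts (i) and (iii) below go back to Sarkis.

Suppose that $d\pi$ is invertible at a regular point of $\Gamma$. The sheet through this point is the graph of a $\mathcal C^1$ map which equals $f$ on a dense set. Hence it is all of $\Gamma$ over a neighborhood. We add all such neighborhoods to $\mathcal D_f$. By the area formula, $\mathcal D_f$ then has full measure.

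**3.2. Proposition.** (i) *If $g$ is holomorphic near $\pi^{-1}(U)$ in $\mathbb C^N\times Y$, then $g(p,f(p))$ is a locally bounded CR function on the open set $U\subset M$.*

(ii) *The set of $p$ for which $\Gamma_p$ is not a single point is $(d-1)$-thin.*

(iii) *$\Sigma_f$ is $(d-2)$-thin.*

*Proof.* Over a small oriented ball $U$, we have $\pi_*[\Gamma]=\theta[U]$ with $\theta=\pm1$ almost everywhere. This current is closed, so $\theta$ is constant. If $\Gamma_p$ were disconnected, $\pi^{-1}(U)$ would split into two closed currents for small $U\ni p$. The same argument would show that each covers almost all of $U$, which is impossible. So all fibers are connected.

Let $\varphi$ be a test form of bidegree $(N,m-1)$. Then
$$\theta\int_Ug(p,f(p))\,d\varphi=[\Gamma](g\,\pi^*d\varphi)=-[\Gamma](dg\wedge\pi^*\varphi).$$
The form $dg\wedge\pi^*\varphi$ vanishes on the graph of $f$, because $f$ is CR. By density it vanishes on the regular part of $\Gamma$. This proves (i).

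The set $\Gamma\setminus\pi^{-1}(\mathcal D_f)$ is $d$-thin, since it consists of scar points and of a closed nowhere dense subset of the regular part. Apply Lemma 1.2(iii) with $l=1$ and with $l=2$. A connected $1$-thin set is a point, which gives (ii). Theorem 2.1 gives (iii). ∎

## 4. Extension to wedges

Fix a smooth field of real $n$-planes $\mathcal N_p$ transverse to $M$. We work in a tubular neighborhood whose points are uniquely written $p+\eta$ with $\eta\in\mathcal N_p$.

A *cone* is the intersection of an open convex cone of $\mathbb C^N$, possibly the whole space, with a ball centered at $0$. A *wedge* is a set
$$\mathcal W(U,C)=\{p+\eta:\ p\in U,\ \eta\in C\cap\mathcal N_p\},$$
where $U\Subset M$ is open and connected and the cone $C$ meets each of these planes. It is a wedge *at $p$ in the direction $\eta$* if $p\in U$ and $t\eta\in C$ for small $t>0$. Up to shrinking, these are the usual wedges. A *wedgelike domain attached to $M$* is a connected open set containing a wedge at every point.

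The result to be improved is the following.

**Theorem** (Merker–Porten [MP3]). *If $M$ is $\mathcal C^{2,\alpha}$ and minimal at every point, all CR meromorphic mappings from $M$ to $\mathbb P^1$ extend meromorphically to a wedgelike domain attached to $M$.*

For Kähler targets, Sarkis [Sa2] obtained global theorems of Hartogs–Bochner type by solving a boundary problem.

Let $M_0$ be the closure of the union of all $\mathcal C^1$ submanifolds $S\subset M$ of codimension at least two in $M$ with $T^cM|_S\subset TS$. Our main result is the following.

**4.1. Theorem.** *Let $M\subset\mathbb C^{m+n}$ be generic, globally minimal and of class $\mathcal C^{2,\alpha}$, with $m,n\ge1$. Let $(f,\mathcal D_f,[\Gamma_f])$ be a CR meromorphic mapping from $M$ to a compact Kähler manifold $Y$. Assume one of the following:*

(i) *$M$ is minimal at every point;*

(ii) *$n=1$;*

(iii) *$M_0\setminus\mathcal D_f$ is $(d-3)$-rectifiable.*

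*Then $f$ extends to a meromorphic mapping $F:\mathcal W\to Y$ on a wedgelike domain attached to $M$. Precisely, at each point of a dense open set $O\subset M$, the domain $\mathcal W$ contains a wedge in which $F$ is holomorphic and has boundary values $f$ on $\mathcal D_f$. In cases* (i) *and* (ii), *$O=M\setminus\Sigma_f$.*

*If $M$ is minimal at one point at least, then $\mathcal W$ contains a wedgelike domain attached to $M$ that depends neither on $f$ nor on $Y$.*

*Remarks.* In cases (i) and (ii), $M_0$ is empty, so it suffices to treat (iii). In both cases $M$ has a minimal point. Thus the theorem contains the three cases of [MP2, Theorem 4.1] and the theorem of [MP3] above.

When $n\ge2$, we have $2m-1\le d-3$. So (iii) allows the singularities of $f$ to form the boundary of an $m$-dimensional complex manifold lying in $M$. The complement of such a set is not globally minimal.

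*Known extension theorems.* We need two results. The Kähler hypothesis enters only through the first.

**Theorem** (Ivashkovich [Iv]). *A meromorphic mapping from a domain in $\mathbb C^N$ to a compact Kähler manifold extends meromorphically to the envelope of holomorphy.*

**Theorem A.** *Let $g$ be a locally bounded CR function on a generic $\mathcal C^{2,\alpha}$ manifold. All extensions below are bounded and holomorphic.*

(a) ([Tu1], [Jo], [Me]; see [MP2, §4].) *If the CR orbit of $p$ is open, $g$ extends to a wedge at $p$ which is independent of $g$.*

(b) ([Tr], [Tu2].) *If $g$ extends to a wedge at $p$, it extends to a wedge at each point of the orbit of $p$.*

(c) (Edge of the wedge theorem, [Ay], [Tu2].) *If $g$ extends at $p$ in two directions, it extends in the direction of their sum.*

*In* (b) *and* (c) *the new wedge depends only on the given ones.*

Parts (b) and (c) are usually stated for continuous functions. They then place the new wedge in the polynomial hull of the given wedges and a piece of $M$. The bounded case follows. Both assertions are local, and locally the Baouendi–Treves approximants of $g$ [BT] are entire functions, uniformly bounded on $M$, which converge to $g$ almost everywhere. They are also uniformly bounded on smaller wedges inside the given ones. Indeed, by Cauchy's theorem their defining integral does not change when $M$ is pushed slightly into such a wedge, and the bound involves only $\sup|g|$ and the slope of $M$. Montel's theorem then applies in the hull.

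We also use two standard properties of a bounded holomorphic function in a wedge. It is determined by its boundary values on an open piece of the edge. From within smaller wedges, it is continuous at each point where its boundary value is essentially continuous.

*Reduction to a removal problem.* Say that $f$ extends to a wedge *within* a Stein open set $V\subset Y$ if there is a holomorphic map from the wedge to $V$, with relatively compact image, that tends to $f$ at the points of $\mathcal D_f$ in the edge.

Theorem A applies to such extensions. Embed $V$ as a closed submanifold of some $\mathbb C^k$ and extend the coordinates of $f$, which are CR by Proposition 3.2(i). The equations of $V$ persist in the wedge by uniqueness.

Put
$$\Sigma=\Sigma_f\cup(M_0\setminus\mathcal D_f).$$
This set is closed and $(d-2)$-thin, and $\Sigma\cap M_0$ is $(d-3)$-rectifiable. Let $O$ be the open set of points of $M\setminus\Sigma$ at which $f$ extends to a wedge within some Stein open set.

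**4.2. Proposition.** (i) *$O$ is not empty.*

(ii) *At each $p\in O$, $f$ extends to a wedge within every Stein neighborhood of $\Gamma_p$.*

(iii) *$O$ is a union of CR orbits of $M\setminus\Sigma$.*

*Proof.* (i) By Sussmann's theorem ([Su]; see [MP4, Part III]), some composition of flows of sections of $T^cM$ has rank $d$ with respect to the time variables. This remains true for initial points $b$ in an open set. For each such $b$, the broken trajectory $\gamma_b$ ends on an open orbit of any neighborhood of $\gamma_b$.

Pull back the $d$-thin set $\Gamma\setminus\pi^{-1}(\mathcal D_f)$ to the space of triples $(t,b,y)$, where $t$ is the parameter on $\gamma_b$. We obtain a $(d+1)$-thin set. By Lemma 1.2(iii), its fiber is $2$-thin for some $b$. The graph of $f$ over $\gamma_b\cap\mathcal D_f$ is a countable union of $\mathcal C^1$ arcs. So the compact set $\pi^{-1}(\gamma_b)$ is $2$-thin, and it has a Stein neighborhood in $\mathbb C^N\times Y$.

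By Proposition 3.2(i) and Theorem A(a), applied in a neighborhood of $\gamma_b$, the map $p\mapsto(p,f(p))$ extends to a wedge. The points of $\mathcal D_f$ in its edge belong to $O$.

(ii) If $\Gamma_p$ is a point, the extension is continuous at $p$ and the claim is clear. Otherwise $p\notin\mathcal D_f$, so $p\notin M_0$. Given a Stein neighborhood $V$ of $\Gamma_p$, choose a neighborhood $U\subset O$ of $p$ over which all fibers lie in $V$. The orbit of $p$ in $U$ has dimension at least $d-1$. By Proposition 3.2(ii), it contains a point $q$ for which $\Gamma_q$ is a point. At $q$, $f$ extends within $V$, and Theorem A(b) carries this to $p$.

(iii) Along a CR curve in $M\setminus\Sigma$, let $p$ be a limit of points of $O$. Choose a Stein neighborhood $V$ of $\Gamma_p$. By (ii), $f$ extends within $V$ at nearby points of the curve lying in $O$. By Theorem A(b), $p\in O$. ∎

Choose a locally finite cover of $O$ by open sets $U_j\Subset O$, and Stein open sets $V_j$ containing all fibers over $\overline U_j$. For $p\in O$, consider the directions in $\mathcal N_p$ in which $f$ extends within the Stein set $\bigcap\{V_j:p\in\overline U_j\}$. They form a nonempty convex cone, by Proposition 4.2(ii) and Theorem A(c). The union of these cones is open, so a partition of unity gives a section of it. Two extensions of $f$ agree where their wedges overlap, by uniqueness along the rays issuing from $\mathcal D_f$.

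After multiplying the section by a small positive function, we obtain a holomorphic extension of $f$ to an open set
$$\mathcal W_0=\{p+t(\nu(p)+\eta):\ p\in O,\ \eta\in\mathcal N_p,\ |\eta|<\varepsilon(p),\ 0<t<1\}.\tag{4.1}$$
Here $\varepsilon$ is positive and continuous on $O$. The section $\nu$ of $\mathcal N$ is of class $\mathcal C^{2,\alpha}$ on all of $M$, and it vanishes together with its differential on $M\setminus O$. The fibers of $\mathcal W_0$ are convex.

By Ivashkovich's theorem, Theorem 4.1 now follows from Theorem 5.1, applied to $E_0=M\setminus O$.

## 5. Removal of the singular set

**5.1. Theorem.** *Let $M$ be generic, globally minimal and of class $\mathcal C^{2,\alpha}$. Let $\Sigma\subset E_0\subsetneq M$ be closed sets such that:*

- *$\Sigma$ is $(d-2)$-thin and $\Sigma\cap M_0$ is $(d-3)$-rectifiable;*
- *$E_0\setminus\Sigma$ is a union of CR orbits of $M\setminus\Sigma$.*

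*Then $O=M\setminus E_0$ is dense and connected, and $E_0\setminus\Sigma\subset M_0$. For any $\mathcal W_0$ of the form (4.1), the envelope of holomorphy $\Omega$ of $\mathcal W_0$ has a section, extending the canonical one, over a wedgelike domain $\mathcal W\supset\mathcal W_0$ attached to $M$. If $M$ has a minimal point, $\mathcal W$ contains a wedgelike domain that depends only on $M$.*

Several devices in the proof are borrowed. Pushing $M$ into a wedge and working at a point behind a wall follow Jöricke and Merker–Porten ([Jo], [MP1], [MP3]). Freeing an arc of the boundary of a disc is due to Tumanov [Tu2]. The use of the connected family of discs through a fixed interior point comes from Dinh and Sarkis [DS].

A *lift* of a map into $\mathbb C^N$ is a continuous map covering it, with values in $\Omega$ or in another Stein Riemann domain. Two lifts on a connected space coincide if they agree at one point. We use the *continuity principle* in this form: if the boundaries of a connected family of analytic discs are lifted continuously, and the lift extends over one disc, then it extends over all of them, continuously in the parameter. This holds because minus the logarithm of the boundary distance is plurisubharmonic.

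A *deformation* is a $\mathcal C^{2,\alpha}$ map $\phi:M\to\mathbb C^N$, and $M_\phi$ denotes the parametrized manifold $p\mapsto p+\phi(p)$. Deformations form a Fréchet space under local $\mathcal C^{2,\alpha}$ convergence. Let $\sigma$ be a lift of $M_\phi$ over an open set $O'\subset M$. We say that $\sigma$ *extends to* $(U,C)$ if the map $(p,\eta)\mapsto p+\phi(p)+\eta$ has a lift on
$$(U\times C)\cup\big((U\cap O')\times\{0\}\big)$$
that equals $\sigma$ for $\eta=0$.

The proof has five steps.

### Step one: Walls

Let $p\in M$ and let $G\subset M$ be open and nonempty. A piecewise CR curve joins $p$ to $G$. Since $T^cM$ has rank at least two, we can approximate its velocity by a smooth nowhere vanishing control. This gives an immersed CR curve from $p$ to $G$. Extend its velocity to a section of $T^cM$ on an immersed tubular neighborhood, and integrate.

We obtain a *flow box*: a local $\mathcal C^1$ diffeomorphism $\Psi:[0,1]\times B\to M$, with $B$ a ball of $\mathbb R^{d-1}$, such that

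- the lines $[0,1]\times\{b\}$ map to CR curves;
- $p\in\Psi((0,1)\times B)$;
- $\Psi(\{1\}\times B)\subset G$.

Write $\widetilde A=\Psi^{-1}(A)$ for $A\subset M$, and let $\operatorname{pr}$ be the projection to $B$.

Take $G=O$. A line that meets $\widetilde E_0$ must meet $\widetilde\Sigma$, since otherwise it would stay in one orbit of $M\setminus\Sigma$. Hence $\operatorname{pr}\widetilde E_0$ is $(d-2)$-thin, and $E_0$ is $(d-1)$-thin. So $O$ is dense and connected. The orbits contained in $E_0\setminus\Sigma$ have dimension at most $d-2$, so
$$L:=\overline{E_0\setminus\Sigma}\subset M_0.$$
On a line that meets $\widetilde L$, the last point of $\widetilde L$ lies over $\Sigma$, hence over $\Sigma\cap M_0$. Therefore the closed set $\operatorname{pr}\widetilde L$ is $(d-3)$-rectifiable.

**5.2. Lemma.** *Let $E\subsetneq M$ be closed and nonempty. There are $p\in E$ and a $\mathcal C^2$ function $\rho$ near $p$ with $\rho(p)=0$, $\rho\le0$ on $E$, and $d\rho\ne0$ on $T^c_pM$. If $E\subset E_0$, we can arrange in addition that one of the following holds near $p$:*

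(a) *$E$ is $(d-2)$-thin;*

(b) *$E$ lies in a $\mathcal C^1$ submanifold $S$ of codimension two with $d\rho|_{T_pS}\ne0$.*

*Proof.* Take a flow box through a point of $E$, with $G=M\setminus E$ in general and $G=O$ if $E\subset E_0$. Let $\Lambda$ be the closure in $B$ of $\operatorname{pr}(\widetilde E\cap\{t>0\})$. Choose a ball $B'\Subset B$ centered at a point $b_0$ of this projection.

When $E\subset E_0$, we choose $B'$ as follows. If $\Lambda\not\subset\operatorname{pr}\widetilde L$, take $B'$ disjoint from $\operatorname{pr}\widetilde L$. Then $\widetilde E\subset\widetilde\Sigma$ over $B'$. Otherwise $\Lambda$ is $(d-3)$-rectifiable. By Baire's theorem, we can then take $B'$ so that $\Lambda\cap B'$ is $\mathcal H^{d-3}$-null or lies in a $(d-3)$-dimensional submanifold. Over $B'$ and for $t>0$, the set $\widetilde E$ is thus $(d-2)$-thin, or it lies in a submanifold of codimension two that is a union of lines.

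For large $\kappa$, the function $t-\kappa|b-b_0|^2$ attains its maximum on $\widetilde E\cap([0,1]\times\overline{B'})$ only at interior points of the cylinder. Approximate it in $\mathcal C^1$ norm by a function that is $\mathcal C^2$ for the structure pulled back from $M$. The new function has an interior maximum on $\widetilde E$ and positive derivative along the lines. Subtracting its maximum gives $\rho$. ∎

### Step two: Analytic discs

In coordinates $(w,z=x+iy)\in\mathbb C^m\times\mathbb C^n$, consider a generic manifold $M'=\{r=0\}$. Here $r=x-h(w,y)$, with $h$ of class $\mathcal C^{2,\alpha}$ and $dh$ small. Let $\Delta$ be the unit disc and $J\subset b\Delta$ a short open arc around $-1$.

Prescribe small data: a holomorphic map $W$ smooth on $\overline\Delta$, a vector $y_0\in\mathbb R^n$, and $\psi\in\mathcal C_c^\infty(J,\mathbb R^n)$. Bishop's equation gives a unique small disc $A=(W,Z)$ with
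$$r\circ A=\psi\ \text{ on }b\Delta,\qquad \operatorname{Im}Z(1)=y_0.$$
For $\beta<\alpha$, the disc is $\mathcal C^{2,\beta}$ jointly in $\zeta$ and in finitely many parameters, with bounds locally uniform in $h$ ([Tu3], [MP4, Part IV]). By uniqueness, it depends continuously on $h$ in $\mathcal C^2$ norm.

We move the *base point* $A(1)\in M'$ by adding a constant to $W$ and changing $y_0$. Put
$$v(A)=\partial_t\,r(A(1-t))\big|_{t=0}\in\mathbb R^n.$$

**5.3. Lemma.** (i) *For $\zeta_0\in b\Delta\setminus\overline J$ and $\zeta_1\in\Delta$, the map $A\mapsto(A(\zeta_0),A(\zeta_1))\in M'\times\mathbb C^N$ is a submersion with respect to the data.*

(ii) *For fixed $W$ and $y_0$, the map $\psi\mapsto v(A)$ is a submersion.*

*Proof.* A variation with $\dot W=0$ satisfies $\operatorname{Re}((I+ih_y)\dot Z)=\dot\psi$. As in [Tu1], there is a real invertible matrix function $G$ on $b\Delta$ such that $\Theta=G(I+ih_y)$ extends holomorphically and invertibly to $\overline\Delta$. The solutions are
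$$\Theta\dot Z(\zeta)=\frac1{2\pi}\int k(\theta,\zeta)\,G\dot\psi\,d\theta+ic,\qquad k(\theta,\zeta)=\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta},\quad c\in\mathbb R^n.$$
Together, $c$ and $\dot W$ move $A(\zeta_0)$ in all directions tangent to $M'$. We can also prescribe $\dot W(\zeta_1)$ while keeping $\dot A(\zeta_0)=0$.

If $\dot W=0$ and $\dot Z(\zeta_0)=0$, then $\Theta\dot Z(\zeta_1)$ is given by the kernel $k(\theta,\zeta_1)-k(\theta,\zeta_0)$. Its real part is positive and smooth, and its imaginary part has a pole at $e^{i\theta}=\zeta_0$. By analyticity, these two functions are linearly independent on $J$. So $\dot Z(\zeta_1)$ can be any vector of $\mathbb C^n$, which proves (i).

For $\zeta_0=1$, differentiation gives
$$\dot v=\frac1\pi\,G(1)^{-1}\int\frac{G\dot\psi}{|e^{i\theta}-1|^2}\,d\theta,$$
and (ii) follows. ∎

Suppose that $v(A_0)\ne0$, and that $v$ is a submersion at $A_0$ for variations fixing the base point. Choose $n-1$ of these parameters so that $v/|v|$ is a local diffeomorphism to the sphere, and add the base point. We call the resulting family $(A_c)_{c\in P}$ a *wedge family*.

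Indeed, $r(A_c(1-t))/t$ is $\mathcal C^1$ up to $t=0$. In the polar coordinates $(w,y,r/|r|,|r|)$, the map
$$(c,t)\mapsto A_c(1-t)\tag{5.1}$$
is therefore a local diffeomorphism up to $t=0$. For small $P$ and $t_0$, it maps $P\times(0,t_0)$ homeomorphically onto an open set containing $U+C$. Here $U$ is a neighborhood of $A_0(1)$ in $M'$, and $C$ is a cone whose axis can be taken in the normal plane. The cone and the size of $U$ can be kept fixed under small perturbations of $h$.

### Step three: Crossing a wall

**5.4. Proposition.** *Let $E\subset E_0$ be closed and nonempty. Let $\phi$ and $d\phi$ vanish on $E$, and let $\sigma$ lift $M_\phi$ over $M\setminus E$. Then $\sigma$ extends to some pair $(U,C)$ with $U\cap E\ne\emptyset$.*

*Proof.* Take $p$ and $\rho$ from Lemma 5.2. Since $\phi(p)=0$ and $d\phi(p)=0$, we can transfer them to $M'=M_\phi$. Choose affine coordinates centered at $p$ with $dh(0)=0$ and $d\rho(0)=d\operatorname{Re}w_1$. Regard $\rho$ as a function of $(w,y)$.

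Consider the discs with
$$W=(s,0,\dots,0)+(1-\zeta)a,\qquad y_0=0,$$
where $s\ge0$ and $a_1>0$ are small, $|a|<2a_1$, and $\psi$ is small compared with $a_1$. On $b\Delta$,
$$\rho\circ A\ \ge\ s+\tfrac12a_1|1-\zeta|^2-\mathrm{const}\,(s+a_1|1-\zeta|)^2.\tag{5.2}$$
Thus $\rho\circ A>0$, except when $s=0$ and $\zeta=1$.

Fix such a disc with $s=0$ and $\psi=0$. Extend $\sigma$ to a small ball $Q$ around $A(-1)$, disjoint from $E$, and choose $J$ with $A(\overline J)\subset Q$.

The tangent $\partial_\theta A(1)$ has $(w,y)$ components $(-ia,-v(A))$. By Lemma 5.3(ii), it fills an open subset of $\ker d\rho(0)$ as $a$ and $\psi$ vary slightly. We can therefore choose a nearby disc $A_0$ with $v(A_0)\ne0$ and, in case (b), with $\partial_\theta A_0(1)\notin T_0S$. Include $A_0$ in a wedge family $(A_c)_{c\in P}$.

Let $I$ be a small closed arc around $1$. If $P$ is small, the boundaries can meet $E$ only along $I$. Put
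$$\mathcal B=\{c\in P:\ A_c(I)\cap E\ne\emptyset\}.$$
Call a disc *good* if its boundary avoids $E$ and the lift $\sigma$ of its boundary extends to a lift $\widehat A$ of the disc.

*All discs of $P\setminus\mathcal B$ are good.* The disc obtained from $A_0$ by taking a small $s>0$ is good. To see this, first contract $\psi$ to $0$ and then contract $a$ to $0$. By (5.2) the boundaries avoid $E$, and the last disc is constant. By the continuity principle, it remains to show that $P\setminus\mathcal B$ is connected.

The evaluation map $P\times I\to M'$ is a submersion. In case (a), Lemma 1.2 shows that $\mathcal B$ is $(\dim P-1)$-thin, so it does not disconnect $P$.

In case (b), the arcs $A_c(I)$ are not tangent to $S$, and each meets $S$ at most once. The parameters of those that do form a $\mathcal C^1$ hypersurface $H\supset\mathcal B$. We can assume that $P\setminus H$ has two components. These are joined through $H\setminus\mathcal B$, which contains the discs based at points of $S\cap\{\rho>0\}$.

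In both cases $P\setminus\mathcal B$ is connected and dense.

*The lifts extend continuously to $P\times\Delta$.* Fix $c_1\in\mathcal B$ and $\zeta_1\in\Delta$. By Lemma 5.3(i) and compactness of $I$, we can add finitely many parameters so that
$$A\mapsto(A(\zeta),A(\zeta_1))$$
is a submersion near $A_{c_1}$ for every $\zeta\in I$. A neighborhood of $c_1$ in the enlarged family is then a product $V\times P'$, where $V\subset\mathbb C^N$ is a ball and the first coordinate is $A(\zeta_1)$.

In case (a), the discs meeting $E$ form a closed $(\dim P'-1)$-thin subset of every fiber $\{z\}\times P'$. They do not disconnect the fibers, nor $V\times P'$. The remaining discs include good discs of $P$, so they are all good.

On the good part of a fiber, $\widehat A(\zeta_1)$ is a continuous map from a connected set to the discrete fiber of $\Omega$ over $z$. It is therefore constant, with value $\tau(z)$ say. The section $\tau$ is continuous, because goodness is an open condition. By uniqueness of lifts,
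$$\widehat A(\zeta)=\tau(A(\zeta))$$
for all good $A$ near $A_{c_1}$ and all $\zeta$ near $\zeta_1$. This is the required continuous extension.

In case (b), the hypersurface of discs meeting $S$ is transverse to the fibers, so we can take it to be a product $V\times H'$. Each of its two sides is connected and contains good discs of $P$. The preceding argument gives one section $\tau_\pm$ over $V$ for each side.

Letting $\zeta_1$ vary, we obtain two lifts of $A_{c_1}|_\Delta$, as limits from the two sides. Near $\zeta=-1$ both are given by $\sigma|_Q$, so they coincide on $\Delta$. Hence $\tau_+=\tau_-$, and again the lifts extend continuously.

Composing with the inverse of (5.1), we obtain a lift of $U+C$. Near a point of $U\setminus E$, it agrees with the local section extending $\sigma$ along the good discs based there. By connectedness it agrees with that section on the whole nearby part of the wedge. ∎

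### Step four: Lifting a whole deformation

For $0<s<1$, the manifold $M_{s\nu}$ lies in $\mathcal W_0$ over $O$. So it has a canonical lift over $O$.

**5.5. Proposition.** *Let $0<s<1$ and let $K\subset O$ be compact. There are deformations $\phi$ arbitrarily close to $s\nu$, and equal to $s\nu$ on $K$, such that $M_\phi$ has a lift over all of $M$ which is canonical over $K$.*

*Proof.* Call a triple $(\phi,O',\sigma)$ *admissible* if $O'\supset O$ is open, $\phi$ and $d\phi$ vanish outside $O'$, and $\sigma$ lifts $M_\phi$ over $O'$. Let $(B_j)_{j\ge1}$ be a basis of relatively compact open subsets of $M$. Start with $\phi_0=s\nu$, $O_0=O$, the canonical lift $\sigma_0$, the compact set $K_0=K$, and a small closed neighborhood $\mathcal U_0$ of $\phi_0$.

At stage $j$, look for an admissible triple such that
$$O'\supset O_{j-1}\cup\overline B_j,\qquad \phi\in\operatorname{Int}\mathcal U_{j-1},\qquad(\phi,\sigma)=(\phi_{j-1},\sigma_{j-1})\ \text{ on }K_{j-1}.$$
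If there is one, call it $(\phi_j,O_j,\sigma_j)$. Otherwise keep the previous triple.

Then choose a closed neighborhood $\mathcal U_j\subset\operatorname{Int}\mathcal U_{j-1}$ of $\phi_j$, of diameter less than $1/j$ in a complete metric. Also choose a compact set $K_j$ with $K_{j-1}\subset K_j\subset O_j$. By a diagonal choice, we arrange that the interiors of the $K_j$ exhaust $O_\infty=\bigcup O_j$.

The $\phi_j$ converge, and the pairs $(\phi_j,\sigma_j)$ are locally stationary on $O_\infty$. The limit $(\phi,O_\infty,\sigma)$ is admissible, and $\phi$ is interior to every $\mathcal U_j$.

Suppose that $E=M\setminus O_\infty$ is not empty. Take $(U,C)$ from Proposition 5.4, and choose $j$ with $\overline B_j\subset U$ and $B_j\cap E\ne\emptyset$. Choose a cutoff $\chi\ge0$ supported in $U\setminus K_{j-1}$ and positive on $\overline B_j\cap E$. For small $\eta\in C$, the deformation $\phi+\chi\eta$ lifts over $O_\infty\cup\{\chi>0\}$. The resulting triple meets the requirements of stage $j$. Hence $\overline B_j\subset O_j$, a contradiction. ∎

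### Step five: Wedges of uniform size

Let $\mathcal F$ be a class of pairs $(\phi,\sigma)$, where $\sigma$ lifts all of $M_\phi$ to a Stein Riemann domain. Call $(U,C)$ *stable* for $\mathcal F$ if $\sigma$ extends to $(U,C)$ for all $(\phi,\sigma)\in\mathcal F$ with $\phi$ in some fixed neighborhood of $0$. The points of $U$ are then called stable too.

**5.6. Lemma.** *If one point is stable for $\mathcal F$, then all points are. A minimal point is stable for the class of all pairs.*

*Proof.* Suppose the closed set $E$ of unstable points is neither empty nor all of $M$. Take $p$ from Lemma 5.2. By (5.2), there is a small disc $A$ attached to $M$ with $A(1)=p$ and with $A(-1)$ stable.

Let $(U,C)$ be a stable pair at $A(-1)$. Let $\chi$ be a cutoff supported in $U$, equal to $1$ near $A(-1)$ and to $0$ near $p$. Fix a small $\eta\in C$.

For $(\phi,\sigma)\in\mathcal F$ with $\phi$ small, the manifold $M_{\phi+\chi\eta}$ lifts. So does a ball $Q$, independent of $\phi$, around the point $\zeta=-1$ of the corresponding disc attached to $M_{\chi\eta}$. Choose the arc $J$ so that this disc maps $\overline J$ into $Q$. By Lemma 5.3(ii), a small perturbation of the disc belongs to a wedge family.

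The same data define wedge families for all $M_{\phi+\chi\eta}$ with $\phi$ small. All their discs lift, since we can contract first $\psi$ and then $W-W(1)$ to zero. By Step two, $\sigma$ extends to a fixed pair at $p$. So $p$ is stable, a contradiction.

At a minimal point, Tumanov [Tu1] provides arbitrarily small attached discs at which $v$ is a submersion under variations of $W$ fixing the base point. These give a wedge family with $\psi=0$. It persists on $M_\phi$ for small $\phi$, and all its discs lift by contraction. ∎

For the class of all pairs, the stable directions at a point form a convex cone. Indeed, given stable pairs $(U,C)$ and $(U,C')$, apply the second to $\phi+\chi\eta$, with $\eta\in C$ small. This lifts the points $p+\phi(p)+\eta+\eta'$ for $\eta'\in C'$. The lift depends only on $\eta+\eta'$, by convexity of the cones.

Consequently, if $M$ has a minimal point, the union of all stable wedges is a wedgelike domain that depends only on $M$.

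### End of the proof of Theorem 5.1

If $M$ has a minimal point, let $\mathcal F$ be the class of all pairs. Otherwise, fix a compact neighborhood $K_*\subset O$ of a point $q$. Let $\mathcal F$ consist of the pairs, with lifts to $\Omega$, for which $\phi=s\nu$ on $K_*$ for some $s\in(0,\frac12)$ and $\sigma$ is canonical there. Then $q$ is stable, by (4.1). In both cases all points are stable, by Lemma 5.6. Every compact set $K\subset O$ used below is taken to contain $K_*$.

Fix a stable pair $(U,C)$. For small $s_0$, put
$$\mathcal W^+(U,C)=\{p+s\nu(p)+\eta:\ p\in U,\ 0<s<s_0,\ \eta\in C\cap\mathcal N_p\}.$$
This is a connected open set with convex fibers. It contains $\mathcal W(U,C)$, because $C$ is open, and it meets $\mathcal W_0$. We construct a section of $\Omega$ over it.

Let $p\in U\cap O$. Apply Proposition 5.5 with $K\ni p$, and then stability. The canonical lift of $p+s\nu(p)$ continues along the segment to $p+s\nu(p)+\eta$. The end point of this continuation is continuous in $(p,s,\eta)$. It depends only on the point $p+s\nu(p)+\eta$, since the pairs $(s,\eta)$ giving one point form a convex set. This defines the section over $U\cap O$.

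Now let $p_1\in U\cap E_0$ and $\eta_1\in C$. Choose small connected neighborhoods $U'\Subset U$ of $p_1$ and $C'\Subset C$ of $\eta_1$. For small $s$, and $\phi$ as in Proposition 5.5, write
$$p+\eta=p+\phi(p)+(\eta-\phi(p)).$$
Stability then gives a lift of $(p,\eta)\mapsto p+\eta$ on $U'\times C'$. Over $K\cap U'$ it agrees with the section already constructed. If all the sets $K$ contain one fixed point of $U'\cap O$, these lifts coincide by connectedness. Since $K$ is otherwise arbitrary, they extend the section continuously across $E_0$.

It remains to compare different pairs $(U,C)$. Over $p\in O$, the value of the section at any point $z$ is obtained by continuing the canonical lift along the segment from $p+s\nu(p)$ to $z$, for small $s>0$. The same description holds on $\mathcal W_0$, whose fibers are convex. So all these sections agree on overlaps over $O$, and everywhere by density.

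They define a section of $\Omega$ over the wedgelike domain
$$\mathcal W=\mathcal W_0\cup\bigcup\mathcal W^+(U,C),$$
where the union runs over all stable pairs. It contains all stable wedges. This proves Theorem 5.1, and with it Theorem 4.1. ∎

*Remark.* If $\Sigma\cap M_0$ is only $(d-2)$-thin, the set $E_0$ may have dimension greater than $d-2$. The discs meeting it can then disconnect the parameter space in Step three. We do not know whether Theorem 4.1 holds for all globally minimal manifolds without hypothesis (iii).
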